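\documentclass[oneside, a4paper]{amsart}
\usepackage[a4paper, width=15cm, height=24cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}_\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\QE}{\mathbb{E}^2}
\newcommand{\QS}{\mathbb{S}^2}
\newcommand{\QH}{\mathbb{H}^2}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Invariant discrete curves in space forms]{Invariant discrete curves in space forms: a short proof for elastic and constrained elastic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

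\begin{center}
\begin{minipage}{13cm}\small
\textbf{Abstract.} Hoffmann, Steinmeier and Szewieczek characterized the discrete elastic and constrained elastic curves in 2-dimensional space forms as the curves that are invariant under two and three B\"acklund transformations, respectively. We give a short, self-contained proof which treats the three geometries and both classes of curves together. In a frame carried along the curve the space form drops out of the Lax equation, and one comparison of coefficients turns this equation into the curvature equation. The transformations are recovered by polynomial division, and the intermediate value theorem supplies their parameters.
\end{minipage}
\end{center}

\section{Introduction}

Elastic curves, the equilibrium shapes of a thin rod, go back to Bernoulli and Euler. They make the bending energy stationary at fixed length, and fixing the enclosed area as well leads to the area-constrained elastic curves. Both classes make sense in every space form, and both can be recognized by the fact that certain integrable flows move them rigidly; see \cite{LS,CKPP}.

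\medskip

For Euclidean polygons, integrable versions of the two classes were found by Bobenko and Suris \cite{BS} and by Hoffmann and Kutz \cite{HK}. Time can be made discrete too, if the flows are replaced by B\"acklund transformations \cite{Ho,PSW}. This suggests studying the \emph{$n$-invariant} curves, which return to a congruent copy after $n$ transformations \cite{HSFS}. Hoffmann, Steinmeier and Szewieczek \cite{HSS} extended these notions to 2-dimensional space forms. Their main theorem says that the $2$-invariant curves are the elastic ones and that the $3$-invariant curves are the constrained elastic ones.

Their proof, the only one we know of, starts in the Euclidean plane. The light cone model is used to translate the curvature equation into a statement about the distance to a directrix. The directrix is matched with a quaternionic polynomial, separately for $n=2$ and $n=3$, and with further cases according to the type of the isometry. The transformations then come from a factorization theorem \cite{Iz}, whose hypothesis is checked with quadratic and cubic discriminants. Finally, an associated family carries the result to the other space forms, once it has been shown to be reversible and to respect curvature, B\"acklund transformations and invariance.

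\medskip

In this paper we prove the same theorem (Theorem~\ref{thm:main}) by a direct route. In Section~\ref{sec:curves} a single formula, \eqref{eq:gauge}, removes the space form from the problem. In Section~\ref{sec:elastic} we solve the Lax equation in degree at most three. The solvability condition is the curvature equation itself, and this one calculation serves both implications and both values of $n$. In Section~\ref{sec:invariant} we split off the transformations by division with remainder. We need no light cone model, directrix, associated family, factorization theorem or discriminant.

\medskip

Several ideas are borrowed. Encoding the transformations in a polynomial, and adjusting its trace before factorizing, is the plan of \cite{HSFS,HSS}. Lemma~\ref{lem:quad} is taken from \cite{HSS}, and \eqref{eq:gauge} condenses the passage to Euclidean space made there. The real matrices $\lambda+p$ and their diagonal form appear in \cite{TT}. The frame of Lemma~\ref{lem:turn} is the usual link with the Ablowitz--Ladik system (see \cite{Ho}), and the curvature equation is a McMillan map, long known as a stationary equation of that system \cite{QRT}. Lemma~\ref{lem:divide} combines the classical dressing by a kernel vector (see \cite{Ho}) with division as in \cite{Ni,Iz}. The savings come from Proposition~\ref{prop:solve} and from our choice of the trace. No result of these papers is used without proof.

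\section{Discrete curves in space forms}\label{sec:curves}

\subsection{The matrix model}
Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
K=\operatorname{span}_\R\{1,J\},\qquad
V=\operatorname{span}_\R\{\sigma,J\sigma\}.
\]
Then $\R^{2\times2}=K\oplus V$, where $K$ commutes and $V$ anticommutes with $J$. A nonzero element $Z$ of $K$ or of $V$ is a positive number $|Z|$ times a rotation or a reflection of $\R^2$, respectively. In particular it is invertible. For $p\in V$ we have $p^2=|p|^2$ and $\det(\lambda+p)=\lambda^2-|p|^2$. Conjugation by $1+kJ$ rotates the Euclidean plane $V$ through the angle $2\arctan k$.

Up to scale, the space form $\Q$ is one of
\[
\QE=iV,\qquad \QS=\{F\in K+iV\mid F^2=-1\},\qquad \QH=\{F\in K+V\mid F^2=-1\}.
\]
The metric is induced by $\det$ in the first two cases and by $-\det$ in the third. The ambient algebra $\A$ is $K+iV$ (the quaternions) in the first two cases and $K+V$ (the split-quaternions) in the third. This is the matrix model of \cite{HSS}, written in a basis of $\mathbb{C}^2$ in which the quaternion $\mathbf{k}$ becomes $J$. As in that model, $\QH$ has two sheets, and isometries, including reflections, may exchange them (see Remark~\ref{rem:sheets}).

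The isometries of $\QS$ and $\QH$ are the maps $F\mapsto\pm E^{-1}FE$ with invertible $E\in\A$. They preserve orientation for the upper sign and reverse it for the lower one. The isometries of $\QE$ are the maps $F\mapsto E^{-1}FE+T$, with $E\in K$ if they preserve orientation and $E\in iV$ if they reverse it. The \emph{reflections} are the maps $F\mapsto-NFN^{-1}$ with $N\in\A$ invertible and trace-free. In $\QE$ we require $N\in iV$ and allow any choice of origin.

The \emph{transport matrix} from a point $F$ to a point $F'$ is $u=F'-F$ in $\QE$ and $u=F'F^{-1}$ otherwise. In $\QS$ and $\QH$, points joined by an edge are never allowed to be antipodal.

\subsection{Frames and curvature}
Let $\C$ be the set of curves $F:\Z\to\Q$ whose consecutive points have a constant distance $\ell>0$ and for which $F_{j-1}\neq F_{j+1}$. Closed curves and arcs are discussed in Remark~\ref{rem:closed}. The \emph{curvature} $\kappa_j$ is twice the geodesic curvature of the circle that touches the two edges at $F_j$ in the points $F_{j-1}$ and $F_{j+1}$. We set
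\[
(\omega,\zeta)=(i\ell,\ \ell),\qquad (i\tan\tfrac\ell2,\ \sin\ell),\qquad (\tanh\tfrac\ell2,\ \sinh\ell)
\]
for $\QE$, $\QS$, $\QH$, respectively, so that $\A=K+\omega V$.

In $\QS$ and $\QH$, a \emph{frame} at $F$ is an invertible $G\in\A$ with $F=GJG^{-1}$. For $p\in V$ with $\omega^2|p|^2\neq1$, the \emph{step} $p$ leads from $(F,G)$ to $(F',G')$, where
\begin{equation}\label{eq:step}
G'=G(1-\omega p)^{-1},\qquad F'=G'JG'^{-1}.
\end{equation}
In $\QE$ all frames are equal to $1$, and the step $p$ leads to $F'=F+\omega p$. In the curved cases
\[
G^{-1}F'G=(1-\omega p)^{-1}(1+\omega p)J=\frac{(1+\omega^2|p|^2)J+2\omega pJ}{1-\omega^2|p|^2},
\]
so $p$ is a stereographic coordinate on $\Q\setminus\{-F\}$, and the line element is $2|\omega|\,|dp|/\bigl|1-\omega^2|p|^2\bigr|$. In $\QH$, the point $F'$ lies on the sheet of $F$ exactly if $\omega|p|<1$.

Thus, in all three geometries, a frame defines a conformal chart centred at $F$, which maps circles to circles and has a radial conformal factor. The points at distance $\ell$ from $F$ form the circle $|p|=1$, on which this factor equals $\zeta$. In the chart of $G'$ the point $F$ has the coordinate $-p$. We orient $\Q$ by these charts.

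In the curved cases, the transport matrix of a step is $u=G'(1+\omega p)G^{-1}$, while $1=G'(1-\omega p)G^{-1}$. In $\QE$ it is $u=\omega p$. Hence
\begin{equation}\label{eq:gauge}
1+\mu u=c\,G'(\lambda+p)G^{-1},\qquad
(c,\lambda)=\begin{cases}
\bigl(\omega\mu,\ \frac1{\omega\mu}\bigr)&\text{in }\QE,\\[3pt]
\bigl(\omega(\mu-1),\ \frac{\mu+1}{\omega(\mu-1)}\bigr)&\text{in }\QS,\ \QH.
\end{cases}
\end{equation}
The point of this formula is that $c$ and $\lambda$ do not depend on the step.

Given $F\in\C$, choose a frame at $F_0$ and carry it along the curve by steps. We obtain frames $G_j$ and unit vectors $p_j\in V$ such that the step $p_j$ leads from $(F_j,G_j)$ to $(F_{j+1},G_{j+1})$.

\begin{lem}\label{lem:turn}
Let $k_j=\frac\zeta2\kappa_j$. There are nonzero $R_j\in K$ with $p_j=R_j\sigma R_j^{-1}$ and $R_j=R_{j-1}(1+k_jJ)$.
\end{lem}

\begin{proof}
Let $\theta\in(-\pi,\pi)$ be the angle from $p_{j-1}$ to $p_j$. In the chart of $G_j$, the two edges at $F_j$ are the segments from $-p_{j-1}$ to $0$ and from $0$ to $p_j$. The circle touching them at their outer ends has Euclidean curvature $\tan\frac\theta2$. At $p_j$ its tangent is radial, so the conformal factor has zero normal derivative there, and the geodesic curvature is $\zeta^{-1}\tan\frac\theta2$. Thus $k_j=\tan\frac\theta2$, and conjugation by $1+k_jJ$ takes $p_{j-1}$ to $p_j$. Choose $R_0$ with $p_0=R_0\sigma R_0^{-1}$ and define the other $R_j$ by the recursion.
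\end{proof}

\section{Discrete constrained elastic curves}\label{sec:elastic}

The following is the definition of \cite{HSS}, written in terms of $k=\frac\zeta2\kappa$.

\begin{defi}
A curve $F\in\C$ is \emph{constrained elastic} if there are $\xi,\delta\in\R$ such that
\begin{equation}\label{eq:curv}
(1+k_j^2)(k_{j-1}+k_{j+1})=\xi k_j+\delta\qquad\text{for all }j.
\end{equation}
It is \emph{elastic} if this holds with $\delta=0$ and $F$ is not a discrete circle, that is, $k$ is not a nonzero constant.
\end{defi}

The exclusion of circles is the convention of \cite{HSS}, where they count as area-constrained. Reversing the orientation only changes the sign of $\delta$.

\begin{defi}
A \emph{conserved polynomial} of $F\in\C$ is a sequence of real matrix polynomials $P_j(\lambda)$, with odd coefficients in $K$ and even coefficients in $V$, that solves the Lax equation
\begin{equation}\label{eq:lax}
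P_{j+1}(\lambda+p_j)=(\lambda+p_j)P_j.
\end{equation}
\end{defi}

The condition on the coefficients says that $P_j$ has the shape
\begin{equation}\label{eq:shape}
\begin{pmatrix}\alpha(\lambda)&\beta(\lambda)\\ \beta(-\lambda)&-\alpha(-\lambda)\end{pmatrix}.
\end{equation}
By \eqref{eq:lax}, the degree, leading coefficient, trace and determinant of $P_j$ do not depend on $j$. The trace is odd. Hence the trace-free part of $P$ is conserved, and so is the sum of $P$ and any odd scalar polynomial.

\begin{prop}\label{prop:solve}
The trace-free conserved polynomials of degree at most $3$ are exactly
\begin{equation}\label{eq:X}
X_j=R_j\begin{pmatrix}x_j&(\lambda-1)\,b_j(\lambda)\\-(\lambda+1)\,b_j(-\lambda)&-x_j\end{pmatrix}R_j^{-1}
\end{equation}
with
\begin{align}
x_j&=2a+(\lambda^2-1)\bigl(ak_jk_{j+1}+a-\tfrac\xi2\bigr),\label{eq:x}\\
b_j&=a(1+\lambda)k_{j+1}+a(1-\lambda)k_j+\tfrac\delta2(\lambda^2-1),\label{eq:b}
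\end{align}
where $a,\xi,\delta$ are any real constants such that
\begin{equation}\label{eq:hom}
a(1+k_j^2)(k_{j-1}+k_{j+1})=\xi k_j+\delta\qquad\text{for all }j.
\end{equation}
\end{prop}

\begin{proof}
The matrix $R_j^{-1}X_jR_j$ has the shape \eqref{eq:shape} and is trace-free, so its first row is $(x_j,\beta_j)$ with $x_j$ even. Since $R_j^{-1}(\lambda+p_j)R_j=\operatorname{diag}(\lambda+1,\lambda-1)$, the Lax equation requires $R_j^{-1}X_{j+1}R_j$ to have the first row $(x_j,\frac{\lambda+1}{\lambda-1}\beta_j)$. Therefore $\lambda-1$ divides $\beta_j$, and $X_j$ has the form \eqref{eq:X} with $x_j$ and $b_j$ of degree at most $2$. By Lemma~\ref{lem:turn}, the Lax equation between $j-1$ and $j$ now reads
\[
\begin{pmatrix}x_{j-1}&(\lambda+1)b_{j-1}(\lambda)\\ *&*\end{pmatrix}
\begin{pmatrix}1&-k_j\\k_j&1\end{pmatrix}
=\begin{pmatrix}1&-k_j\\k_j&1\end{pmatrix}
\begin{pmatrix}x_j&(\lambda-1)b_j(\lambda)\\-(\lambda+1)b_j(-\lambda)&-x_j\end{pmatrix}.
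\]
Both sides have the shape \eqref{eq:shape}, so the equation is equivalent to its first row:
\begin{align}
x_j-x_{j-1}&=k_j(\lambda+1)\bigl(b_{j-1}(\lambda)-b_j(-\lambda)\bigr),\label{eq:one}\\
(\lambda+1)b_{j-1}(\lambda)-(\lambda-1)b_j(\lambda)&=k_j(x_{j-1}+x_j).\label{eq:two}
\end{align}

At $\lambda=-1$, equation \eqref{eq:one} shows that $x_j(\pm1)$ is a constant $2a$. So $x_j=2a+(\lambda^2-1)y_j$ with $y_j\in\R$. At $\lambda=\pm1$, equation \eqref{eq:two} gives $b_{j-1}(1)=b_j(-1)=2ak_j$, and its cubic term shows that the quadratic coefficient of $b_j$ is a constant $\delta/2$. This proves \eqref{eq:b}.

With these $x_j$ and $b_j$, equations \eqref{eq:one} and \eqref{eq:two} become $\lambda^2-1$ times
\[
y_j-y_{j-1}=ak_j(k_{j+1}-k_{j-1}),\qquad
\delta-a(k_{j-1}-2k_j+k_{j+1})=k_j(y_{j-1}+y_j).
\]
The first says that $y_j-ak_jk_{j+1}$ is a constant, which we call $a-\frac\xi2$. This is \eqref{eq:x}, and the second equation is then \eqref{eq:hom}. Conversely, the same substitution shows that \eqref{eq:x}--\eqref{eq:hom} imply \eqref{eq:one} and \eqref{eq:two}.
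\end{proof}

\begin{cor}\label{cor:char}
A curve $F\in\C$ is constrained elastic if and only if it has a trace-free conserved polynomial $X\neq0$ of degree at most $3$. It is elastic if and only if it has one of degree exactly $2$. In both cases $X$ can be chosen with $\det X(1)<0$.
\end{cor}

\begin{proof}
If $X\neq0$, then $(a,\xi,\delta)\neq0$. For $a\neq0$, equation \eqref{eq:hom} is \eqref{eq:curv} up to a factor. For $a=0$ it forces $\xi\neq0$ and $k\equiv-\delta/\xi$, and a constant solves \eqref{eq:curv}. Conversely, a solution of \eqref{eq:curv} gives an $X$ with $a=1$, and then $\det X(1)=-4$.

The cubic coefficient of $X$ is $-\frac\delta2J$. If it vanishes, the quadratic coefficient of $R_j^{-1}X_jR_j$ has the first row
\begin{equation}\label{eq:lead}
\bigl(ak_jk_{j+1}+a-\tfrac\xi2,\ \ a(k_{j+1}-k_j)\bigr).
\end{equation}
For a circle with $\delta=0$, equation \eqref{eq:hom} gives $\xi=2a(1+k^2)$, so this row is zero. Hence degree $2$ implies that $F$ is elastic. Conversely, let $F$ be elastic, and take $a=1$, $\delta=0$. Either $k_{j+1}\neq k_j$ for some $j$, or $k\equiv0$ and we may take $\xi=0$. In both cases \eqref{eq:lead} is nonzero for some $j$.
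\end{proof}

\section{Transformations and invariant curves}\label{sec:invariant}

\subsection{B\"acklund transformations and the main theorem}
We recall the remaining definitions from \cite{HSS}. A quad $(A,B,C,D)$ in $\Q$ with $A\neq C$ and $B\neq D$ is a \emph{Darboux butterfly} if some reflection exchanges $A$ with $C$ and $B$ with $D$. A curve $\tilde F\in\C$ is a \emph{B\"acklund transform} of $F\in\C$ if all quads $(F_j,F_{j+1},\tilde F_{j+1},\tilde F_j)$ are Darboux butterflies. The case $\tilde F=F$ is allowed.

\begin{defi}
A curve $F\in\C$ is \emph{$n$-invariant} if there are curves $F=F^{(0)},F^{(1)},\dots,F^{(n)}$, each a B\"acklund transform of the previous one, with the following two properties.
\begin{enumerate}
\item $F^{(n)}$ is the image of $F$ under an isometry that preserves orientation if $n$ is odd and reverses it if $n$ is even.
\item The sequence is \emph{regular}. That is, if $E$ is the matrix of this isometry and $v^{(i)}_j$ is the transport matrix from $F_j^{(i)}$ to $F_j^{(i+1)}$, then the polynomial
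\[
\mathcal P_j(\mu)=E\,(1+\mu v_j^{(n-1)})\cdots(1+\mu v_j^{(0)})
\]
is not scalar.
\end{enumerate}
\end{defi}

\begin{thm}[Hoffmann--Steinmeier--Szewieczek \cite{HSS}]\label{thm:main}
In every space form $\Q$, the $2$-invariant curves in $\C$ are exactly the elastic curves, and the $3$-invariant curves are exactly the constrained elastic curves.
\end{thm}

In view of Corollary~\ref{cor:char}, it remains to pass from transformations to conserved polynomials and back.

\subsection{From transformations to polynomials}
Write $u_{AB}$ for the transport matrix from $A$ to $B$.

\begin{lem}\label{lem:quad}
A quad with $A\neq C$ and $B\neq D$ is a Darboux butterfly if and only if
\[
(1+\mu u_{BC})(1+\mu u_{AB})=(1+\mu u_{DC})(1+\mu u_{AD})\qquad\text{for all }\mu.
\]
\end{lem}

\begin{proof}
In $\QE$, put the origin at the midpoint of $B$ and $D$. The matrix $N=B-D$ is invertible, because a two-sheeted hyperboloid has no light-like chords. The only reflection that exchanges $B$ and $D$ is $F\mapsto-NFN^{-1}$. So the quad is a butterfly exactly if $CN+NA=0$. The two sides of the displayed equation differ by $\mu^2(CN+NA)$ in $\QE$ and by $-\mu(CN+NA)$ in $\QS$ and $\QH$.
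\end{proof}

\begin{prop}\label{prop:forward}
An $n$-invariant curve has a non-scalar conserved polynomial of degree $n$.
\end{prop}

\begin{proof}
Let $u_j$ be the transport matrices of $F$. Those of $F^{(n)}$ are $E^{-1}u_jE$, so $n$ applications of Lemma~\ref{lem:quad} give
\begin{equation}\label{eq:ambient}
\mathcal P_{j+1}(1+\mu u_j)=(1+\mu u_j)\mathcal P_j.
\end{equation}
Carry the frame $G_j$ through $F_j^{(1)},\dots,F_j^{(n)}$ by steps $q_j^{(0)},\dots,q_j^{(n-1)}$, ending with a frame $G_j^{(n)}$. By \eqref{eq:gauge},
\begin{equation}\label{eq:P}
P_j:=c^{-n}G_j^{-1}\mathcal P_jG_j=M_j(\lambda+q_j^{(n-1)})\cdots(\lambda+q_j^{(0)}),\qquad M_j=G_j^{-1}EG_j^{(n)},
\end{equation}
and \eqref{eq:ambient} becomes \eqref{eq:lax}. The condition on the orientation says that $M_j$ commutes with $J$ for odd $n$ and anticommutes with $J$ for even $n$. Thus $M_j\in K$ or $M_j\in\omega V$, respectively. So $P$ for odd $n$, and $P/\omega$ for even $n$, is a conserved polynomial of degree $n$. It is not scalar because $\mathcal P$ is not.
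\end{proof}

\subsection{From polynomials to transformations}
Call a real matrix polynomial \emph{graded} if its coefficients lie alternately in $K$ and $V$. The next lemma splits off one transformation.

\begin{lem}\label{lem:divide}
Let $p_j,w_j\in V$ be unit vectors, and let $P_j$ be graded polynomials with $P_{j+1}(\lambda+p_j)=(\lambda+w_j)P_j$. Let $d\geq0$, $d\neq1$, be a root of $\det P_0$. Then there are $q_j,\tilde p_j\in V$ with $|q_j|=d$ and $|\tilde p_j|=1$, and graded polynomials $\tilde P_j$, such that $P_j=\tilde P_j(\lambda+q_j)$ and
\begin{align}
(\lambda+q_{j+1})(\lambda+p_j)&=(\lambda+\tilde p_j)(\lambda+q_j),\label{eq:flat}\\
\tilde P_{j+1}(\lambda+\tilde p_j)&=(\lambda+w_j)\tilde P_j.\label{eq:next}
\end{align}
\end{lem}

\begin{proof}
Since $d\neq1$, the matrices $d+p_j$ and $d+w_j$ are invertible. Choose $\psi_0\neq0$ in the kernel of $P_0(d)$ and define $\psi_j\in\R^2$ by $\psi_{j+1}=(d+p_j)\psi_j$. Then $\psi_j\neq0$ and $P_j(d)\psi_j=0$ for all $j$. Let $q_j$ be $d$ times the reflection that reverses $\psi_j$, so that $(d+q_j)\psi_j=0$.

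\emph{Every graded polynomial $S$ with $S(d)\psi_j=0$ has the right factor $\lambda+q_j$.} Indeed, long division gives $S=\tilde S(\lambda+q_j)+Z$ with $\tilde S$ graded and a constant $Z$ in $K$ or in $V$. Evaluating at $\lambda=d$ gives $Z\psi_j=0$. So $Z$ is not invertible, and hence $Z=0$.

Apply this to $S=P_j$ to obtain $\tilde P_j$, and to $S=(\lambda+q_{j+1})(\lambda+p_j)$ to obtain \eqref{eq:flat}. Taking determinants in \eqref{eq:flat} gives $|\tilde p_j|=1$. Finally, insert both factorizations into $P_{j+1}(\lambda+p_j)=(\lambda+w_j)P_j$ and cancel $\lambda+q_j$ to obtain \eqref{eq:next}.
\end{proof}

\begin{prop}\label{prop:back}
Let $F\in\C$ have a non-scalar conserved polynomial $P$ of degree $n$. If $\det P$ has $n$ distinct roots $d_0,\dots,d_{n-1}\geq0$, none of them equal to $1$ or $1/\omega$, then $F$ is $n$-invariant.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:divide} $n$ times, always with $w_j=p_j$. The $i$-th application divides the determinant by $\lambda^2-d_i^2$, so the other roots survive. We obtain vectors $q_j^{(i)}$ of length $d_i$ and unit vectors $p_j^{(i)}$, with $p_j^{(0)}=p_j$, that satisfy \eqref{eq:flat} on every quad. The last quotient is the leading coefficient $M$ of $P$, so that
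\[
P_j=M(\lambda+q_j^{(n-1)})\cdots(\lambda+q_j^{(0)}),\qquad Mp_j^{(n)}=p_jM.
\]

Since $d_i\neq1/\omega$, we can start at $(F_j,G_j)$ and take the steps $q_j^{(0)},\dots,q_j^{(n-1)}$. This defines $(F_j^{(i)},G_j^{(i)})$. The two ways around a quad lead to the same point and the same frame. In the curved cases this is \eqref{eq:flat} at $\lambda=-1/\omega$, and in $\QE$ it is the linear term of \eqref{eq:flat}. By induction on $i$, the step $p_j^{(i)}$ therefore leads from $(F_j^{(i)},G_j^{(i)})$ to $(F_{j+1}^{(i)},G_{j+1}^{(i)})$. In particular, all edges of $F^{(i)}$ have length $\ell$.

Now \eqref{eq:gauge} turns \eqref{eq:flat} into the equation of Lemma~\ref{lem:quad}. The ends of one diagonal of a quad have the coordinates $p_j^{(i)},q_j^{(i)}$ in the chart at $F_j^{(i)}$. The ends of the other have the coordinates $-p_j^{(i)},q_{j+1}^{(i)}$ in the chart at $F_{j+1}^{(i)}$. As $d_i\neq1$, neither diagonal collapses, so every quad is a Darboux butterfly. Three vertices of a butterfly determine the fourth, so $F_{j-1}^{(i+1)}=F_{j+1}^{(i+1)}$ would imply $F_{j-1}^{(i)}=F_{j+1}^{(i)}$. Hence all $F^{(i)}$ lie in $\C$.

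By \eqref{eq:step} and $Mp_j^{(n)}=p_jM$, the matrix $E=G_jM(G_j^{(n)})^{-1}$ does not depend on $j$. For even $n$ we multiply it by $\omega$, so that $E\in\A$ in all cases. In $\QS$ and $\QH$ we have $F_j^{(n)}=(-1)^{n+1}E^{-1}F_jE$, because $M^{-1}JM=(-1)^{n+1}J$. In $\QE$, conjugation by $E$ takes the edges of $F$ to those of $F^{(n)}$. Either way, $F^{(n)}$ is the image of $F$ under an isometry with the required orientation. The sequence is regular by \eqref{eq:P}, since $P$ is not scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be $n$-invariant with $n\in\{2,3\}$, and let $X\neq0$ be the trace-free part of the polynomial from Proposition~\ref{prop:forward}. For $n=2$ the leading coefficient of that polynomial lies in $V$, so $X$ has degree exactly $2$. By Corollary~\ref{cor:char}, the curve is elastic for $n=2$ and constrained elastic for $n=3$.

Conversely, let $F$ be elastic ($n=2$) or constrained elastic ($n=3$), and take $X$ from Corollary~\ref{cor:char}. Then $\det X(1)<0$, and $\det X(0)\leq0$ because $X(0)\in V$. For $t>0$ put
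\[
P=r+X,\qquad r=\begin{cases}t\lambda&\text{if }n=2,\\ t\lambda(\lambda^2-1)&\text{if }n=3.\end{cases}
\]
This is a non-scalar conserved polynomial of degree $n$, with determinant $\Delta=r^2+\det X$. Let $s=1/\omega$ in $\QH$ and $s=2$ otherwise, so that $s>1$. For large $t$ we have
\[
\begin{array}{lllll}
n=2:&\quad\Delta(0)\leq0,&\quad\Delta(1)>0,&\quad\Delta(s)>0,&\quad\Delta(+\infty)=-\infty,\\[3pt]
n=3:&\quad\Delta(0)\leq0,&\quad\Delta(\frac12)>0,&\quad\Delta(1)<0,&\quad\Delta(s)>0.
\end{array}
\]
The limit in the first row holds because the leading coefficient of $P$ is a nonzero element of $V$ and so has negative determinant. By the intermediate value theorem, $\Delta$ has roots in $[0,1)$ and $(s,\infty)$ if $n=2$, and in $[0,\frac12)$, $(\frac12,1)$ and $(1,s)$ if $n=3$. Proposition~\ref{prop:back} shows that $F$ is $n$-invariant.
\end{proof}

\subsection{Remarks on the setting}

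\begin{rem}[Closed curves and arcs]\label{rem:closed}
The theorem also holds for closed curves if the transforms are required to be closed. Indeed, $\Delta$ is even of degree $2n$, so its positive roots are simple. The corresponding kernels in Lemma~\ref{lem:divide} are therefore lines, and the $q_j^{(i)}$ are determined by $P_j$. A change of frame only conjugates $p_j$, $P_j$ and the $q_j^{(i)}$ by an element of $K$. So, by \eqref{eq:X}--\eqref{eq:b}, the point $F_j^{(i)}$ depends only on $F_j,F_{j+1},k_j,k_{j+1}$, and the transforms inherit every period of $F$.

An elastic or constrained elastic arc extends to $\Z$ by \eqref{eq:curv}, and is therefore invariant. For an invariant arc with at least five vertices, our proof gives \eqref{eq:hom} wherever it makes sense. The theorem follows unless $a=0$, in which case the curvature is constant apart from its first and last values. This exception is real, and it is why the theorem concerns curves without ends. For example, $\frac32\lambda+(\lambda^2-1)\sigma$ is conserved along a straight arc in $\QE$ with $p_j=\sigma$. It continues across an arbitrary last edge $p$ as $\frac32\lambda+(\lambda+p)\sigma(\lambda-p)$, and its determinant has the roots $\frac12$ and $2$.
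\end{rem}

\begin{rem}[The two sheets of $\QH$]\label{rem:sheets}
For $n=3$ our roots satisfy $\omega d_i<1$. All transforms then lie on the sheet of $F$, and all reflections are reflections in geodesics. So the statement about $3$-invariance also holds on a single sheet.

For $n=2$ the second sheet, which the algebraic criterion of Lemma~\ref{lem:quad} admits both here and in \cite{HSS}, cannot be avoided. Consider the elastic curve with $k_0=k_1=1$ and $\xi=4-2\omega^2$, for which $k_2=1-\omega^2$. With $\delta=0$, equation \eqref{eq:hom} determines $(a,\xi)$ up to a factor. So for any sequence that makes this curve $2$-invariant, the trace-free part of \eqref{eq:P} is a multiple of the polynomial $X$ with $a=1$. The leading coefficient of $X_0$ has norm $\omega^2$, and its constant coefficient has norm at least $2$. Hence $|q_0^{(0)}|\,|q_0^{(1)}|\geq2/\omega^2$, and one of the two transformations changes the sheet.
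\end{rem}

\end{document}
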